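\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[top=2.54cm,right=3cm,left=3cm,bottom=2.54cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\Lt}[1]{\left\lVert#1\right\rVert_{L^2}}
\newcommand{\InP}[2]{\left\langle#1,#2\right\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator*{\minimize}{minimize}

\title{A Stochastic Gradient Method with Momentum\\ Converges on Every Lipschitz Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Convergence proofs for stochastic gradient methods on non-smooth non-convex problems require structure in the objective, such as weak convexity or definability, or else they change the method. This paper shows that neither is needed when Polyak momentum is used. If the stochastic gradient has a bounded density, however small its variance, then the plain stochastic heavy ball method with suitable parameters of order $1/k$ converges on every Lipschitz function that is bounded below. Almost surely, the function values converge and all accumulation points are Clarke stationary. Under the same oracle assumptions, stochastic gradient descent and every constant momentum parameter can cycle forever through non-stationary points. The proof uses the fact that a momentum step contracts phase-space volume at a rate independent of the objective, together with two estimates adapted from kinetic theory. We also give finite-time bounds that are uniform over the Lipschitz class, and a guarantee from random initialization that needs no density assumption on the noise.
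\end{abstract}

\section{Introduction}

We consider the problem
\begin{equation}\label{eq:problem}
	\minimize_{x\in\R^n}\ f(x),
\end{equation}
where $f$ is Lipschitz continuous, bounded below, and accessible through stochastic gradients $g(x,S)$. We assume no other structure. The method we study is the stochastic heavy ball method (SHB) \cite{Pol64}:
\begin{subequations}\label{eq:shb}
\begin{align}
	x_{k+1}&=x_k-\alpha_k z_k,\\
	z_{k+1}&=\beta_k\, g(x_{k+1},S_{k+1})+(1-\beta_k)z_k .
\end{align}
\end{subequations}
Here $\alpha_k$ is the stepsize, and $\beta_k\in(0,1]$ is the weight of the new gradient. The choice $\beta_k=1$ gives stochastic gradient descent (SGD), and small $\beta_k$ means strong momentum.

Mai and Johansson \cite{MJ20} proved that \eqref{eq:shb}, with $\beta_k$ proportional to $\alpha_k$, matches the sample complexity of SGD on weakly convex functions. Their result leads to two questions. How far can the function class be enlarged? And is there a class on which momentum succeeds while SGD does not?

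The class of all Lipschitz functions looks like a poor candidate. The gradient of such a function is merely bounded and measurable, and its values at the iterates need not say anything about how $f$ changes between them. Subgradient dynamics can indeed increase $f$ or cycle \cite{DD20}. We show that SHB nevertheless converges on this whole class, and that it owes this to momentum.

\subsection{Related work}

\noindent\textbf{Structured non-smooth functions}\hspace*{0.5em}
For weakly convex objectives, rates for SGD and SHB are proved in \cite{DD19} and \cite{MJ20}, and their order is optimal \cite{LP26}. Asymptotic results for wider classes mostly compare the iterates with a differential inclusion \cite{BHS05}. This approach covers SGD on Whitney stratifiable and path-differentiable functions \cite{DDKL20,BP21}, and SHB on generalized differentiable and definable functions \cite{Rus20,Le24}. It needs a chain rule along curves, and usually a Sard-type condition on the critical values. Both can fail for Lipschitz functions, and pathological behaviour is documented in \cite{DD20,RZ22}. Absolute continuity of the law of the iterates is used in \cite{BHS22} to avoid points of non-differentiability. Within the path-differentiable framework, \cite{LLZ26} separates fixed from varying momentum for orthogonalized updates. \medskip

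\noindent\textbf{General Lipschitz functions}\hspace*{0.5em}
Goldstein stationary points \cite{Gol77} of any Lipschitz function can be found by methods that choose their query points at random. Examples include random points on segments \cite{ZLJSJ20,CMO23} and randomized smoothing \cite{LZJ22}. The closest such result is due to Zhang and Cutkosky \cite{ZC24}. They multiply each momentum step by an independent exponential variable, which makes the chain rule exact in expectation, and obtain optimal dimension-free rates (see also \cite{Kor26a}). These results do not apply to the unmodified recursion \eqref{eq:shb}. Deterministic algorithms with exact gradients need exponentially many queries in the dimension \cite{Kor26b,DY26}. \medskip

\noindent\textbf{Kinetic equations}\hspace*{0.5em}
It is well known that the heavy ball map is conformally symplectic \cite{FSRV20}, and that bounded compression of volume helps in the study of rough vector fields \cite{DL89}. We adapt two further ideas. One is velocity averaging \cite{GLPS88}, which has a time-discrete version in \cite{BD99}. The other is the transfer of regularity from velocity to position through a commutator \cite{Hor67,Bou02}. We prove the forms of these estimates that we need.

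\subsection{Contributions}

\begin{itemize}[leftmargin=0.5cm]
\item We prove that SHB converges on every Lipschitz function that is bounded below, from every starting point, if the stochastic gradient has a bounded density (Theorem~\ref{thm:main}). The parameters may be $\alpha_k=a/(k+1)$ and $\beta_k=\theta/(k+1)$, with any $a>0$ and $0<\theta\le 1/(5n)$. They do not depend on the objective or on the noise. To our knowledge, this is the first convergence theorem for SHB that requires no structure beyond Lipschitz continuity.

\item We show that the conclusion fails for SGD and for every constant $\beta$, under the same oracle assumptions and stepsizes (Theorem~\ref{thm:counter}). On this class, momentum with $\beta_k\to0$ therefore makes the difference between convergence and cycling.

\item We give two extensions. A deterministic cyclic stepsize has polynomial sample complexity in each fixed dimension (Theorem~\ref{thm:cyclic}). If the initial state is random, a small-stepsize guarantee holds for arbitrary noise of bounded variance, including finite sums and exact gradients (Theorem~\ref{thm:init}).
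\end{itemize}

\noindent Our finite-time bounds depend on the dimension and are much weaker than those of the modified methods in \cite{CMO23,ZC24}. What is new is that the method is left unchanged.

\section{Background}

We write $\norm{\cdot}$ for the Euclidean norm and $\Lt{\cdot}$ for the norm of $L^2$ with respect to Lebesgue measure. Densities and the words ``almost every'' also refer to Lebesgue measure. The $\sigma$-field generated by $x_0,z_0,S_1,\dots,S_k$ is denoted by $\F_k$, so $x_{k+1}$ is $\F_k$-measurable. We say that a random vector $X$ has density $p$ \emph{on an event} $A$ if $\Prob(A\cap\{X\in E\})=\int_E p$ for all Borel sets $E$.

Let $\partial f$ be the Clarke subdifferential of $f$. A point $x$ is \emph{stationary} if $0\in\partial f(x)$. For $\delta>0$, the Goldstein subdifferential is
\[
	\partial_\delta f(x)=\conv\bigcup_{\norm{y-x}\le\delta}\partial f(y).
\]
We use the following standard facts \cite{Cla83,Gol77,RS71}.

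\begin{lemma}[Lipschitz functions]\label{lem:clarke}
An $L$-Lipschitz function $f$ is differentiable almost everywhere. Where the gradient exists, $\norm{\nabla f(x)}\le L$ and $\nabla f(x)\in\partial f(x)$. The sets $\partial_\delta f(x)$ are compact, and $\bigcap_{\delta>0}\partial_\delta f(x)=\partial f(x)$.
\end{lemma}

\begin{lemma}[Robbins--Siegmund]\label{lem:rs}
Let $U_k,P_k,Q_k\ge0$ be adapted to a filtration $(\mathcal G_k)$, with $\E[U_{k+1}|\mathcal G_k]\le U_k-P_k+Q_k$ and $\sum_kQ_k<\infty$ almost surely. Then, almost surely, $U_k$ converges and $\sum_kP_k<\infty$.
\end{lemma}

\noindent\textbf{Failure of the chain rule}\hspace*{0.5em}
The central quantity in our analysis is the \emph{defect}
\begin{equation}\label{eq:defect}
	e_k=f(x_{k+1})-f(x_k)+\alpha_k\InP{z_k}{\nabla f(x_{k+1})} .
\end{equation}
For weakly convex $f$ it is bounded above by a multiple of $\alpha_k^2\norm{z_k}^2$, which is used in \cite{MJ20}. For Lipschitz $f$ we only have $|e_k|\le2L\alpha_k\norm{z_k}$, which can outweigh all the progress of the step. Rademacher's theorem says that the defect is of lower order at typical points as the step tends to zero. But it gives no rate, and an optimization method may well concentrate on atypical points. We will show that for SHB the defects cancel.

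\section{Algorithm and convergence analysis}

Let $S_0,S_1,\dots$ be i.i.d.\ copies of $S$, and let $g$ be jointly measurable.

\begin{assumption}[Objective and oracle]\leavevmode
\begin{description}[leftmargin=0.45cm]
\item[(A1)] The function $f$ is $L$-Lipschitz, $f^\star=\inf f>-\infty$, and $\E[g(x,S)]=\nabla f(x)$ for almost every $x$.
\item[(A2)] $\E\norm{g(x,S)}^2\le L^2$ for every $x$.
\item[(A3)] For every $x$, the vector $g(x,S)$ has a density bounded by $M$.
\end{description}
\end{assumption}

Condition (A3) allows the law of the noise to depend on $x$. It holds, for example, if an independent Gaussian or uniform vector of any positive size is added to an arbitrary oracle. \medskip

\noindent\textbf{Algorithm}\hspace*{0.5em}
We run \eqref{eq:shb} from an arbitrary $x_0$, with $z_0=g(x_0,S_0)$. As in \cite{MJ20}, the two parameters are proportional:
\[
	\beta_k=\nu\alpha_k\in(0,1)\quad\text{for a constant }\nu>0 .
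\]
We write $\Delta=\E f(x_0)-f^\star$. Under (A2) and (A3), the run satisfies
\begin{equation}\label{eq:regular}
	\E\norm{x_0}<\infty,\qquad \E\norm{z_0}^2\le L^2,\qquad x_k\text{ has a density for all }k\ge1 .
\end{equation}
Indeed, $z_0$ has a density, and $z_k$ has a conditional density given $\F_{k-1}$. In particular, $e_k$ is defined almost surely. Some lemmas below assume only \eqref{eq:regular}, so that we can use them later for a random initialization.

We begin with the balance of the classical mechanical energy.

\begin{lemma}\label{lem:energy}
Let (A1), (A2) and \eqref{eq:regular} hold, and define $V_k=f(x_k)-f^\star+\norm{z_k}^2/(2\nu)$. Then $\E\norm{z_k}^2\le L^2$, $\E|e_k|\le2L^2\alpha_k$, and
\begin{equation}\label{eq:energy}
	\E[V_{k+1}|\F_k]=V_k-\alpha_k\norm{z_k}^2+e_k+\rho_k,
\end{equation}
where $\rho_k\ge0$ and $\E\rho_k\le2\nu L^2\alpha_k^2$. Consequently,
\begin{equation}\label{eq:summed}
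	\sum_{k=1}^K\alpha_k\E\norm{z_k}^2\le\Delta+L^2\alpha_0+\frac{L^2}{2\nu}+2\nu L^2\sum_{k=1}^K\alpha_k^2+\sum_{k=1}^K\E e_k .
\end{equation}
\end{lemma}
\begin{proof}
Write $g_k=g(x_k,S_k)$. The bound on $z_k$ follows by induction from the convexity of $\norm{\cdot}^2$, and it implies the bound on $e_k$. Next,
\[
	\frac{\norm{z_{k+1}}^2-\norm{z_k}^2}{2\nu}=\alpha_k\InP{z_k}{g_{k+1}}-\alpha_k\norm{z_k}^2+\frac{\nu\alpha_k^2}{2}\norm{g_{k+1}-z_k}^2 .
\]
Since $x_{k+1}$ has a density, $\E[g_{k+1}|\F_k]=\nabla f(x_{k+1})$ almost surely. This proves \eqref{eq:energy}, with $\rho_k$ the conditional mean of the last term. Summing gives \eqref{eq:summed}, because $V_{K+1}\ge0$ and $\E V_1\le\Delta+L^2\alpha_0+L^2/(2\nu)$.
\end{proof}

The next lemma is the point at which SHB and SGD part ways. An SGD step can collapse an open set to a point. A momentum step cannot, whatever the objective.

\begin{lemma}\label{lem:volume}
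Let $A\in\F_k$. If $(x_k,z_k)$ has a density bounded by $B$ on $A$, then on $A$ the pair $(x_{k+1},z_k)$ has a density bounded by $B$, and $(x_{k+1},z_{k+1})$ has a density bounded by $(1-\beta_k)^{-n}B$.
\end{lemma}
\begin{proof}
The map $(x,z)\mapsto(x-\alpha_kz,z)$ preserves volume. For each fixed $s$, the map $(x,z)\mapsto(x,(1-\beta_k)z+\beta_kg(x,s))$ is a measurable bijection that multiplies volume by $(1-\beta_k)^n$, by Fubini's theorem. Now average over $s=S_{k+1}$, which is independent of $\F_k$.
\end{proof}

Our main estimate turns a density bound into cancellation of the defects. Over a stretch of iterations of total length $O(1)$, the trivial bound on their sum is $O(1)$. We gain a power of the stepsize, uniformly in $f$.

\begin{lemma}\label{lem:stage}
Let (A1)--(A3) hold. Let $I=\{k_0,\dots,k_1\}$, with $k_0\ge1$, and $h>0$ be such that
\[
	h/2<\alpha_k\le h\quad(k\in I),\qquad \sum_{k\in I}\beta_k\le\frac12 .
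\]
Suppose that $(x_{k_0},z_{k_0})$ has a density bounded by $B\ge1$, and that $D\ge1$ satisfies $\E\norm{x_k-x_0}^2\le D^2$ for $k_0\le k\le k_1+1$. Then
\begin{equation}\label{eq:stage}
	\E\,\Big|\,\E\Big[\sum_{k\in I}e_k\,\Big|\,\F_{k_0}\Big]\Big|\le C\,D\,\big(Bh^{2/9}\big)^{1/(2n+4)},
\end{equation}
where $C$ depends only on $n,L,M,\nu$.
\end{lemma}
\begin{proof}
The proof is in Appendix~\ref{app:stage}. Here is its outline.

We split $f$ at a length scale $r$ somewhat below the step length $h$. The part of $f$ that is smooth at scale $r$ sees the iterates move almost on a straight line for many steps. Its defects then add up to a quadrature error along that line. This error is large only for a thin set of resonant velocities, and a bounded density gives that set little mass.

For the remaining part, we show that the law of the iterates is nearly invariant under translations of $x$ by $r$. Up to a rescaling of $z$, the $L^2$ norm of the density cannot increase, and the noise lowers it whenever the density is rough in $z$. Hence the density is regular in $z$ at most steps. The update of $x$ converts this into regularity in $x$.
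\end{proof}

It remains to relate the search direction to stationarity.

\begin{lemma}\label{lem:stationary}
Let (A1), (A2) and \eqref{eq:regular} hold. For all $\delta>0$ and $K\ge1$,
\begin{equation}\label{eq:stationary}
	\sum_{k=1}^K\alpha_k\E\dist^2(0,\partial_\delta f(x_k))\le3\Big(1+\frac{4L^2}{\nu^2\delta^2}\Big)\sum_{k=1}^K\alpha_k\E\norm{z_k}^2+\frac{3L^2}{\nu}\Big(4+\sum_{k=1}^K\beta_k^2\Big).
\end{equation}
If $\sum_k\beta_k=\infty$, $\sum_k\beta_k^2<\infty$ and $\sum_k\alpha_k\E\norm{z_k}^2<\infty$, then almost surely $z_k\to0$ and $\dist(0,\partial_\delta f(x_k))\to0$ for every $\delta>0$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:stationary}.
\end{proof}

We can now prove the main result. In all finite-time bounds, $k^*$ is drawn from $\{1,\dots,K\}$, independently of the run, with probabilities proportional to $\alpha_k$.

\begin{theorem}\label{thm:main}
Let (A1)--(A3) hold. Let $\alpha_k$ be nonincreasing, let $\beta_k=\nu\alpha_k\in(0,1)$, and suppose that
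\begin{equation}\label{eq:steps}
	\sum_k\alpha_k=\infty,\qquad\beta_k\le\frac1{5nk}\quad\text{for all large }k .
\end{equation}
Then the following hold for every $x_0$.
\begin{description}[leftmargin=0.45cm]
\item[1.] Almost surely, $z_k\to0$, the sequence $f(x_k)$ converges, and every accumulation point of $(x_k)$ is stationary.
\item[2.] There is a constant $C$, depending only on $n,L,M$ and the parameter sequences, such that $\sum_{k\ge1}\alpha_k\E\norm{z_k}^2\le\Delta+C$ and, for all $K\ge1$ and $\delta>0$,
\[
	\E\dist^2(0,\partial_\delta f(x_{k^*}))\le\frac{C(1+\Delta)(1+\delta^{-2})}{\sum_{k=1}^K\alpha_k}.
\]
\end{description}
\end{theorem}
\begin{proof}
By (A3), $x_1$ has a density bounded by $M\alpha_0^{-n}$. Given $\F_0$, the vector $z_1$ has a density bounded by $M\beta_0^{-n}$. By Lemma~\ref{lem:volume} and \eqref{eq:steps}, the density of $(x_k,z_k)$ is therefore at most
\begin{equation}\label{eq:density}
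	M^2(\alpha_0\beta_0)^{-n}\prod_{i=1}^{k-1}(1-\beta_i)^{-n}\le Ck^{1/5}.
\end{equation}

The nonempty sets $I_j=\{k\ge1:2^{-j-1}<\alpha_k\le2^{-j}\}$ partition the positive integers into finite intervals. Let $\kappa_j$ be the first index of $I_j$, and put $Y_j=\sum_{k\in I_j}e_k$. Take $j$ large and set $h=2^{-j}$. Each $k\in I_j$ satisfies $\nu h/2<\beta_k\le1/(5nk)$, and so $k<2/(5n\nu h)$. This has three consequences. First, $\sum_{k\in I_j}\beta_k\le2/5$. Second, by \eqref{eq:density}, we can take $B=Ch^{-1/5}$ in Lemma~\ref{lem:stage}. Third, $(\E\norm{x_k-x_0}^2)^{1/2}\le L\sum_{i<k}\alpha_i$, so we can take $D=Cj$. Since $2/9-1/5=1/45$, the lemma gives
\[
	\E\big|\E[Y_j|\F_{\kappa_j}]\big|\le Cj\,2^{-j/(90(n+2))}.
\]
For the finitely many remaining intervals, use $\E|e_k|\le2L^2\alpha_k$. Altogether,
\begin{equation}\label{eq:total}
	\sum_j\E\big|\E[Y_j|\F_{\kappa_j}]\big|\le C .
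\end{equation}
Also $\sum_k\alpha_k^2<\infty$, by \eqref{eq:steps}. Letting $K$ run through the last indices of the intervals in \eqref{eq:summed}, we obtain $\sum_{k\ge1}\alpha_k\E\norm{z_k}^2\le\Delta+C$. Part 2 now follows from \eqref{eq:stationary}.

By Lemma~\ref{lem:stationary}, almost surely $z_k\to0$ and $\dist(0,\partial_\delta f(x_k))\to0$ for all $\delta>0$. Let $\bar x$ be an accumulation point. Then $\partial_\delta f(x_k)\subseteq\partial_{2\delta}f(\bar x)$ for infinitely many $k$, and hence $0\in\partial_{2\delta}f(\bar x)$. As $\delta$ is arbitrary, Lemma~\ref{lem:clarke} gives $0\in\partial f(\bar x)$.

Finally, let $\kappa_j'$ be the index that follows $I_j$. Summing \eqref{eq:energy} over $I_j$ gives
\[
	\E[V_{\kappa_j'}|\F_{\kappa_j}]\le V_{\kappa_j}+\big|\E[Y_j|\F_{\kappa_j}]\big|+\E\Big[\sum_{k\in I_j}\rho_k\,\Big|\,\F_{\kappa_j}\Big].
\]
The last two terms have summable expectations, by \eqref{eq:total} and Lemma~\ref{lem:energy}. By Lemma~\ref{lem:rs}, $V_{\kappa_j}$ converges almost surely, and therefore so does $f(x_{\kappa_j})$. For $k\in I_j$ and large $j$,
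\[
	|f(x_k)-f(x_{\kappa_j})|\le\frac{L}{2\nu}\sup_{i\ge\kappa_j}\norm{z_i}\to0 .
\]
Thus the whole sequence $f(x_k)$ converges.
\end{proof}

We comment on the scope of Theorem~\ref{thm:main}.

i) Condition \eqref{eq:steps} holds for $\alpha_k=a/(k+1)$ and $\beta_k=\theta/(k+1)$ with $\theta\le1/(5n)$. It also holds, in every dimension, for any nonincreasing $\alpha_k=o(1/k)$ with a divergent sum. We have not optimized the constant $1/5$. The bound in part 2 has the order $1/\sum_{k\le K}\alpha_k$ familiar from smooth problems, which is $1/\log K$ in the first example. \medskip

ii) The theorem localizes. Suppose that $f$ is only locally Lipschitz, that the oracle is unbiased almost everywhere, and that (A2) and (A3) hold on each bounded set. Then part 1 holds almost surely on the event $\{\sup_k\norm{x_k}<\infty\}$. To see this, fix an integer $\varrho$ and let $\tilde f$ be a compactly supported Lipschitz function that equals $f$ on the ball of radius $\varrho+1$. For $\norm x>\varrho$, replace the oracle by $\nabla\tilde f(x)$ plus independent Gaussian noise, with $\nabla \tilde f$ set to zero where it is undefined. The theorem applies to the new problem, and the two runs coincide on $\{\sup_k\norm{x_k}\le\varrho\}$. \medskip

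iii) A closed convex constraint $\mathcal X$ can be included by applying the theorem to $f+\lambda\dist(\cdot,\mathcal X)$ with $\lambda>L$. Every stationary point $x$ of this function lies in $\mathcal X$ and satisfies $0\in\partial f(x)+N_{\mathcal X}(x)$, where $N_{\mathcal X}$ is the normal cone. We do not treat projected SHB, because Lemma~\ref{lem:volume} fails for projections.

\section{Extension to cyclic stepsizes and degenerate noise}

In Theorem~\ref{thm:main}, the parameters must be small enough that the density grows slowly. Another way to keep the density under control is to take two longer steps from time to time, so that the noise spreads the law out again. This gives a polynomial rate in each dimension.

\begin{theorem}\label{thm:cyclic}
Let (A1)--(A3) hold. Fix an integer $J\ge2$, and let $h=J^{-(32n+36)}$. Run \eqref{eq:shb} with $\beta_k=\alpha_k$ for $J$ cycles. Each cycle consists of two steps with $\alpha_k=1/J$, followed by $\lfloor1/(2h)\rfloor$ steps with $\alpha_k=h$. Then the index $K$ of the last step satisfies $K\le J^{32n+37}$, and for all $\delta>0$,
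\[
	\E\dist^2(0,\partial_\delta f(x_{k^*}))\le\frac{C(1+\Delta)(1+\delta^{-2})}{J},
\]
where $C$ depends only on $n,L,M$.
\end{theorem}
\begin{proof}
Let $k$ and $k+1$ be the two long steps of a cycle. Given $\F_k$, the point $x_{k+2}$ has a density bounded by $MJ^{2n}$. Given $\F_{k+1}$, the vector $z_{k+2}$ has a density bounded by $MJ^n$. Hence Lemma~\ref{lem:stage} applies to the short steps of the cycle, with $B=CJ^{3n}$ and $D=CJ$. Since $Bh^{2/9}\le CJ^{-(4n+8)}$, their defects contribute at most $C/J$ in expectation. The two long steps contribute at most $4L^2/J$. Thus $\sum_{k=1}^K\E e_k\le C$. Moreover, $\sum_{k=1}^K\alpha_k^2\le2$ and $\sum_{k=1}^K\alpha_k\ge J/4$. The claim follows from \eqref{eq:summed} and \eqref{eq:stationary}.
\end{proof}

Assumption (A3) excludes exact gradients and minibatches from a finite data set. Lemma~\ref{lem:volume}, however, does not use it. We can therefore obtain the density from the initialization instead.

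\begin{theorem}\label{thm:init}
Let (A1) and (A2) hold. Let $(x_0,z_0)$ be independent of the samples and have a density on $\R^{2n}$, with $\E\norm{x_0}<\infty$ and $\E\norm{z_0}^2\le L^2$. Fix $\nu,t,\delta>0$, and set $\alpha_k=\alpha$, $\beta_k=\nu\alpha$ and $K=\lceil t/\alpha\rceil$. Then
\[
	\limsup_{\alpha\to0}\,\E\dist^2(0,\partial_\delta f(x_{k^*}))\le\frac3t\Big[\Big(1+\frac{4L^2}{\nu^2\delta^2}\Big)\Big(\Delta+\frac{L^2}{2\nu}\Big)+\frac{4L^2}{\nu}\Big].
\]
In particular, for $\nu=L/\delta$ the right-hand side is at most $(15\Delta+20L\delta)/t$.
\end{theorem}
\begin{proof}
The argument of Lemma~\ref{lem:volume} shows that each $(x_k,z_k)$ has a density, so \eqref{eq:regular} holds. By \eqref{eq:summed} and \eqref{eq:stationary}, it suffices to prove that $\max_{k\le K}\E|e_k|/\alpha\to0$.

Let $\Omega_R=\{(y,z):\norm y\le R,\ \norm z\le R\}$. By Lemma~\ref{lem:clarke} and dominated convergence,
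\[
	\omega_R(\alpha):=\frac1\alpha\int_{\Omega_R}\big|f(y)-f(y+\alpha z)+\alpha\InP z{\nabla f(y)}\big|\,dy\,dz\ \longrightarrow\ 0\qquad(\alpha\to0).
\]
Let $p_0$ be the initial density, and let $A=\{p_0(x_0,z_0)\le B\}$. Suppose that $\alpha\le1$ and $\nu\alpha\le1/2$. By Lemma~\ref{lem:volume}, for $k\le K$ the pair $(x_{k+1},z_k)$ has a density on $A$ bounded by $Be^{2n\nu(t+1)}$. Using $|e_k|\le2L\alpha\norm{z_k}$ on the remaining events, we get
\[
	\frac{\E|e_k|}\alpha\le Be^{2n\nu(t+1)}\omega_R(\alpha)+2L^2\Big(\Prob(A^c)+\Prob\big((x_{k+1},z_k)\notin\Omega_R\big)\Big)^{1/2}.
\]
We have $\E\norm{z_k}\le L$ and $\E\norm{x_{k+1}}\le\E\norm{x_0}+L(t+2)$. So the last term tends to zero as $B,R\to\infty$, uniformly in $\alpha$ and $k\le K$. Let first $\alpha\to0$, and then $B,R\to\infty$.
\end{proof}

Unlike Theorems~\ref{thm:main} and~\ref{thm:cyclic}, this result is not uniform over the Lipschitz class. How small $\alpha$ must be depends on $f$.

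\section{Non-convergence with constant momentum}

One might suspect that the noise alone is responsible for Theorem~\ref{thm:main}. The following example shows that it is not. The case $\beta=1$ is SGD.

\begin{theorem}\label{thm:counter}
Fix $\beta\in(0,1]$, $a>0$ and $\gamma\in(1/2,1]$. Let $\beta_k=\beta$ and $\alpha_k=a(k+1)^{-\gamma}$. There exist a bounded Lipschitz function $f:\R^2\to\R$, an oracle satisfying (A1)--(A3), and an open set of starting points from which, with probability one, the iterates of \eqref{eq:shb} have the following properties:
\begin{description}[leftmargin=0.45cm]
\item[1.] The sequence $(x_k)$ is bounded, and its accumulation points form the unit circle.
\item[2.] The sequence $f(x_k)$ does not converge, and the accumulation point $(1,0)$ is not stationary.
\end{description}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:counter}.
\end{proof}

Take $\gamma=1$, and keep the function, the oracle and the stepsizes of this example. Replacing the constant $\beta$ by $\beta_k=1/(10(k+1))$ makes the method converge in the sense of Theorem~\ref{thm:main}, from every starting point.

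The example locks the iterates to a prescribed path by small quadratic pieces, in the spirit of the robust heavy ball cycles in \cite{GTD23}. Such locking requires volume to contract quickly. Lemma~\ref{lem:volume} rules this out under \eqref{eq:steps}.

\section{Conclusion}

We have shown that the stochastic heavy ball method converges on all Lipschitz functions under noise with a bounded density, while SGD and constant momentum do not. The reason is that a momentum step loses phase-space volume at a rate set by $\beta_k$ alone, so the objective cannot steer the iterates into the sets where its gradient is misleading.

Two questions remain open. We do not know whether Theorem~\ref{thm:main} extends to $\beta_k=k^{-\gamma}$ with $\gamma<1$, possibly under a lower bound on the noise level. We also do not know whether the unmodified method admits a bound that is polynomial in both the accuracy and the dimension.

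\appendix

\section{Proof of Lemma~\ref{lem:stage}}\label{app:stage}

In this appendix, $C$ and $c$ denote positive constants that depend only on $n,L,M,\nu$. We translate the problem so that $x_0=0$. The hypotheses give $|I|\le1/(\nu h)$ and $\sum_{k\in I}\alpha_k\le1/(2\nu)$. Since $\E|e_k|\le2L^2\alpha_k$, the left-hand side of \eqref{eq:stage} is at most $C$. We may therefore assume that $Bh^{2/9}\le1$ and $h\le1/8$. Set
\begin{equation}\label{eq:params}
	r=h^{11/9},\qquad m=\lceil h^{-1/3}\rceil,\qquad R=\big(Bh^{2/9}\big)^{-1/(2n+4)}\ge1 .
\end{equation}
Then $mh\le1$ and $\sqrt B\,R^{n+1}h^{1/9}=1/R$. We will prove that, for every $A\in\F_{k_0}$,
\begin{equation}\label{eq:goal}
	\Big|\E\Big[\one_A\sum_{k\in I}e_k\Big]\Big|\le C\Big(\sqrt B\,R^{n+1}h^{1/9}+\frac DR\Big).
\end{equation}
Applying this to the event on which the conditional expectation in \eqref{eq:stage} is positive, and to its complement, proves the lemma. We fix $A$ from now on.

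First we remove the friction by a change of variables. Let $\pi_k=\prod_{i=k_0}^{k-1}(1-\beta_i)$, which lies in $[1/2,1]$ for $k_0\le k\le k_1+1$. Define $q_k=z_k/\pi_k$, $a_k=\alpha_k\pi_k$ and $b_k=\beta_k/\pi_{k+1}$. For $k\in I$,
\begin{equation}\label{eq:frictionless}
	x_{k+1}=x_k-a_kq_k,\qquad q_{k+1}=q_k+b_k\,g(x_{k+1},S_{k+1}),
\end{equation}
with $h/4\le a_k\le h$, $\nu h/2\le b_k\le2\nu h$ and $\E\norm{q_k}^2\le4L^2$.

For a function $u(x,q)$ on $\R^{2n}$, define
\[
	\mathsf T_tu(x,q)=u(x+tq,q),\qquad\mathsf X_wu(x,q)=u(x-w,q),\qquad\mathsf Q_vu(x,q)=u(x,q-v).
\]
These operators are isometries of $L^2$. They satisfy $\mathsf T_s\mathsf T_t=\mathsf T_{s+t}$ and
\begin{equation}\label{eq:commutator}
	\mathsf T_{-t}\mathsf Q_v\mathsf T_t=\mathsf X_{tv}\mathsf Q_v .
\end{equation}
Also let $\mathsf K_bu(x,q)=\E\,u(x,q-b\,g(x,S))$, which is a contraction on $L^2$.

Let $p_k$ be the density of $(x_k,q_k)$ on $A$, and let $u_k$ be that of $(x_{k+1},q_k)$. By \eqref{eq:frictionless},
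\[
	u_k=\mathsf T_{a_k}p_k,\qquad p_{k+1}=\mathsf K_{b_k}u_k .
\]
Since $p_{k_0}\le B$ and $\int p_{k_0}\le1$, all these functions have $L^2$ norm at most $\sqrt B$.

We start with the effect of one noisy step.

\begin{lemma}\label{lem:noise}
For $u\in L^2(\R^{2n})$ and $b>0$, let $s^2=\Lt u^2-\Lt{\mathsf K_bu}^2$. Then, for all $v\in\R^n$,
\[
	\Lt{\mathsf K_bu-u}\le Cs,\qquad\Lt{\mathsf Q_vu-u}\le C\big(1+\norm v/b\big)s .
\]
\end{lemma}
\begin{proof}
Let $\chi_x(\omega)=\E\exp(-\mathrm i\InP\omega{g(x,S)})$. We claim that
\begin{equation}\label{eq:char}
	1-|\chi_x(\omega)|^2\ge c\min\{\norm\omega^2,1\}.
\end{equation}
Let $W$ be the difference of two independent copies of $g(x,S)$. The left-hand side equals $\E[1-\cos\InP\omega W]$. The vector $W$ has a density bounded by $M$, and $\Prob(\norm W>4L)\le1/8$. For $\omega\ne0$ and $0<\eta\le1$, consider
\[
	Z=\big\{w:\norm w\le4L,\ \dist(\InP\omega w,2\pi\mathbb Z)\le\eta\min\{\norm\omega,1\}\big\}.
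\]
This set is covered by at most $2+2L\norm\omega$ slabs of width $2\eta\min\{1,1/\norm\omega\}$. Its volume is therefore at most $4\eta(1+L)(8L)^{n-1}$. Choose $\eta$, depending only on $n,L,M$, so that $M$ times this bound is at most $3/8$. With probability at least $1/2$, we then have $\dist(\InP\omega W,2\pi\mathbb Z)>\eta\min\{\norm\omega,1\}$. The inequality $1-\cos t\ge(2/\pi^2)\dist^2(t,2\pi\mathbb Z)$ gives \eqref{eq:char}.

Let $\hat u(x,\omega)$ be the unitary Fourier transform of $u$ in the variable $q$. The operator $\mathsf K_b$ multiplies $\hat u$ by $\chi_x(b\omega)$. By Plancherel's theorem and \eqref{eq:char},
\[
	s^2\ge c\iint\min\{b^2\norm\omega^2,1\}\,|\hat u(x,\omega)|^2\,dx\,d\omega .
\]
The two claims follow, since $|1-\chi_x(b\omega)|\le\min\{Lb\norm\omega,2\}$ and $|1-e^{-\mathrm i\InP\omega v}|\le\min\{\norm v\norm\omega,2\}$.
\end{proof}

The next lemma shows that the law is regular in $x$ at the scale $r$.

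\begin{lemma}\label{lem:regularity}
Let $\delta_k=\sup_{\norm w\le r}\Lt{\mathsf X_wu_k-u_k}$. Then $h\sum_{k\in I}\delta_k\le C\sqrt{Br/h}$.
\end{lemma}
\begin{proof}
Put $s_k^2=\Lt{u_k}^2-\Lt{\mathsf K_{b_k}u_k}^2$. We have $u_{k+1}=\mathsf T_{a_{k+1}}\mathsf K_{b_k}u_k$, so these numbers telescope and $\sum_{k\in I}s_k^2\le B$.

Let $l=\lceil\sqrt r/h\rceil$. Since $r\ge h^2$, we have $l\le2\sqrt r/h$. Suppose that $k$ and $k+l$ belong to $I$, and let $t=a_{k+1}+\dots+a_{k+l}\ge lh/4$. Applying the first bound of Lemma~\ref{lem:noise} at each step gives
\begin{equation}\label{eq:transport}
	\Lt{u_{k+l}-\mathsf T_tu_k}\le C\sum_{i=k}^{k+l-1}s_i .
\end{equation}
Given $w$ with $\norm w\le r$, take $v=w/t$. Then $\norm v/h\le4r/(lh^2)\le4l$. The second bound of Lemma~\ref{lem:noise} gives $\Lt{\mathsf Q_vu_i-u_i}\le Cls_i$ for every $i\in I$. Using \eqref{eq:commutator} and then \eqref{eq:transport},
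\begin{align*}
	\Lt{\mathsf X_wu_k-u_k}
	&\le\Lt{u_k-\mathsf Q_vu_k}+\Lt{\mathsf X_w\mathsf Q_vu_k-u_k}\\
	&=\Lt{u_k-\mathsf Q_vu_k}+\Lt{\mathsf Q_v\mathsf T_tu_k-\mathsf T_tu_k}\\
	&\le\Lt{u_k-\mathsf Q_vu_k}+\Lt{\mathsf Q_vu_{k+l}-u_{k+l}}+2\Lt{u_{k+l}-\mathsf T_tu_k}\\
	&\le Cl(s_k+s_{k+l})+C\sum_{i=k}^{k+l-1}s_i .
\end{align*}
For the last $l$ indices of $I$, we use $\delta_k\le2\sqrt B$. Summing over $k$ and applying the Cauchy--Schwarz inequality,
\[
	\sum_{k\in I}\delta_k\le Cl\sum_{k\in I}s_k+2l\sqrt B\le Cl\sqrt{B|I|}\le C\,\frac{\sqrt r}h\sqrt{\frac Bh}.\qedhere
\]
\end{proof}

The last ingredient bounds the quadrature error along straight lines, on average over the velocity.

\begin{lemma}\label{lem:averaging}
Let $0=t_0<t_1<\dots<t_m$ with $t_{i+1}-t_i\le h$. Let $\mu$ be the signed measure defined by
\[
	\int\psi\,d\mu=\sum_{i=0}^{m-1}(t_{i+1}-t_i)\psi(t_{i+1})-\int_0^{t_m}\psi(t)\,dt .
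\]
Then, for every $F\in L^2(\R^n;\R^n)$,
\[
	\int_{\norm q\le R}\int_{\R^n}\Big\|\int F(x-tq)\,\mu(dt)\Big\|^2dx\,dq\le CR^n(mh)^2m^{-2/3}\Lt F^2 .
\]
\end{lemma}
\begin{proof}
Let $\hat\mu(\tau)=\int e^{-\mathrm i\tau t}\mu(dt)$. By Plancherel's theorem in $x$, the left-hand side equals
\[
	\int\|\hat F(\omega)\|^2\int_{\norm q\le R}|\hat\mu(\InP\omega q)|^2\,dq\,d\omega .
\]
Enclose the ball $\norm q\le R$ in a cube with one axis along $\omega$. The inner integral is then at most $(2R)^n\Phi(R\norm\omega)$, where $\Phi(U)=\frac1{2U}\int_{-U}^U|\hat\mu(\tau)|^2d\tau$. It remains to show that $\Phi(U)\le C(mh)^2m^{-2/3}$ for all $U>0$.

Suppose first that $hU\le m^{-1/3}$. The bound then follows from
\[
	|\hat\mu(\tau)|\le|\tau|\sum_i(t_{i+1}-t_i)^2\le mh^2|\tau| .
\]
Now suppose that $hU>m^{-1/3}$. We majorize the indicator of $[-U,U]$ by $\sqrt e\,e^{-\tau^2/(2U^2)}$ and obtain
\[
	\Phi(U)\le C\iint e^{-U^2(t-t')^2/2}\,|\mu|(dt)\,|\mu|(dt').
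\]
The total mass of $|\mu|$ is at most $2mh$. An interval of length $1/U$ has mass at most $2/U+h$. Hence
\[
	\Phi(U)\le Cmh\Big(h+\frac1U\Big)=C(mh)^2\Big(\frac1m+\frac1{mhU}\Big)\le C(mh)^2m^{-2/3}.\qedhere
\]
\end{proof}

We now prove \eqref{eq:goal}. Let $\varphi$ be a fixed smooth even probability density supported in the unit ball. Put $\varphi_r=r^{-n}\varphi(\cdot/r)$ and $f_r=f*\varphi_r$. Then $|f-f_r|\le Lr$ and $\norm{\nabla f_r}\le L$, and $\nabla f_r=\nabla f*\varphi_r$ is $(C/r)$-Lipschitz. For a Lipschitz function $\psi$, write
\[
	e_k[\psi]=\psi(x_{k+1})-\psi(x_k)+a_k\InP{q_k}{\nabla\psi(x_{k+1})},
\]
so that $e_k=e_k[f-f_r]+e_k[f_r]$. Let $\Omega=\{(x,q):\norm x\le R,\ \norm q\le R\}$. If $k\in I$ and $X$ is $x_k$, or $x_{k+1}+w$ with $\norm w\le1$, then
\begin{equation}\label{eq:tail}
	\E\big[\norm{q_k}\one_{\{(X,q_k)\notin\Omega\}}\big]\le\frac{\E\big[\norm{q_k}(\norm X+\norm{q_k})\big]}R\le\frac{CD}R .
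\end{equation}

\noindent\textbf{The rough part}\hspace*{0.5em}
The function values in $\sum_{k\in I}e_k[f-f_r]$ telescope to a number of size at most $2Lr$. In the gradient terms, we move the convolution onto the density. Since $\varphi_r$ is even,
\[
	\E\big[\one_A\InP{q_k}{\nabla(f-f_r)(x_{k+1})}\big]=\int\varphi_r(w)\iint\InP q{\nabla f(x)}(u_k-\mathsf X_wu_k)\,dx\,dq\,dw .
\]
By the Cauchy--Schwarz inequality, the inner integral over $\Omega$ is at most $CR^{n+1}\delta_k$ in absolute value. By \eqref{eq:tail}, the integral over the complement is at most $CD/R$. We multiply by $a_k\le h$, sum over $k$, and apply Lemma~\ref{lem:regularity}:
\begin{equation}\label{eq:rough}
	\Big|\E\Big[\one_A\sum_{k\in I}e_k[f-f_r]\Big]\Big|\le C\Big(r+\sqrt B\,R^{n+1}\sqrt{r/h}+\frac DR\Big).
\end{equation}

\noindent\textbf{The smooth part}\hspace*{0.5em}
Split $I$ into at most $C/(mh)$ blocks of $m$ consecutive indices, and a remainder of fewer than $m$ indices. The remainder contributes at most $Cmh$. Consider a block $\{k,\dots,k+m-1\}$, and let $t_i=a_k+\dots+a_{k+i-1}$, with $t_0=0$. By \eqref{eq:frictionless} and (A2), for $0\le i\le m$,
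\begin{equation}\label{eq:flight}
	\big(\E\norm{q_{k+i}-q_k}^2\big)^{1/2}\le Cmh,\qquad\big(\E\norm{x_{k+i}-(x_k-t_iq_k)}^2\big)^{1/2}\le C(mh)^2 .
\end{equation}
Along the exact straight line, the total defect of the block would be
\begin{align*}
	\Psi(x,q)&=f_r(x-t_mq)-f_r(x)+\sum_{i=0}^{m-1}a_{k+i}\InP q{\nabla f_r(x-t_{i+1}q)}\\
	&=\InP q{\int\nabla f_r(x-tq)\,\mu(dt)},
\end{align*}
where $\mu$ is the measure in Lemma~\ref{lem:averaging}. The Lipschitz bounds on $f_r$ and $\nabla f_r$, together with \eqref{eq:flight} and the Cauchy--Schwarz inequality, give
\[
	\E\Big|\sum_{i=0}^{m-1}e_{k+i}[f_r]-\Psi(x_k,q_k)\Big|\le Cmh\Big(mh+\frac{(mh)^2}r\Big).
\]
Since $t_m\le1$, the values of $\Psi$ on $\Omega$ involve $\nabla f_r$ only on the ball of radius $2R$. We apply Lemma~\ref{lem:averaging} with $F$ equal to $\nabla f_r$ on this ball and zero elsewhere, and get $\Lt{\Psi\one_\Omega}\le CR^{n+1}mh\,m^{-1/3}$. Outside $\Omega$, we use $|\Psi(x,q)|\le2Lmh\norm q$ and \eqref{eq:tail}. As $\Lt{p_k}\le\sqrt B$, this yields
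\[
	\E\big[\one_A|\Psi(x_k,q_k)|\big]\le Cmh\Big(\sqrt B\,R^{n+1}m^{-1/3}+\frac DR\Big).
\]
Summing over the blocks,
\begin{equation}\label{eq:smooth}
	\Big|\E\Big[\one_A\sum_{k\in I}e_k[f_r]\Big]\Big|\le C\Big(mh+\frac{(mh)^2}r+\sqrt B\,R^{n+1}m^{-1/3}+\frac DR\Big).
\end{equation}

By \eqref{eq:params}, each of $r$, $\sqrt{r/h}$, $mh$, $(mh)^2/r$ and $m^{-1/3}$ is at most $Ch^{1/9}$. Adding \eqref{eq:rough} and \eqref{eq:smooth} therefore gives \eqref{eq:goal}. \qed

\section{Proof of Lemma~\ref{lem:stationary}}\label{app:stationary}

Define random probability measures on the past iterates as follows. Let $\lambda_1$ be the unit mass at $x_1$. Let $\lambda_{k+1}$ be $(1-\beta_k)\lambda_k$ plus a mass $\beta_k$ at $x_{k+1}$. Set
\[
	y_k=\int\nabla f\,d\lambda_k,\qquad\ell_k=\int\norm{x-x_k}\lambda_k(dx),\qquad w_k=z_k-y_k .
\]
The mass of $\lambda_k$ outside the ball of radius $\delta$ around $x_k$ is at most $\ell_k/\delta$. Moving that mass to $x_k$ changes $y_k$ by at most $2L\ell_k/\delta$, and produces an element of $\partial_\delta f(x_k)$. Hence
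\begin{equation}\label{eq:dist}
	\dist(0,\partial_\delta f(x_k))\le\norm{z_k}+\norm{w_k}+\frac{2L\ell_k}\delta .
\end{equation}

We have $\ell_1=0$ and $\ell_{k+1}\le(1-\beta_k)\ell_k+\beta_k\norm{z_k}/\nu$. By convexity,
\begin{equation}\label{eq:ell}
	\ell_{k+1}^2\le(1-\beta_k)\ell_k^2+\beta_k\norm{z_k}^2/\nu^2 .
\end{equation}
Also $w_{k+1}=(1-\beta_k)w_k+\beta_k\big(g(x_{k+1},S_{k+1})-\nabla f(x_{k+1})\big)$ and $\E\norm{w_1}^2\le4L^2$. By (A1) and (A2),
\begin{equation}\label{eq:w}
	\E\big[\norm{w_{k+1}}^2\,\big|\,\F_k\big]\le(1-\beta_k)\norm{w_k}^2+\beta_k^2L^2 .
\end{equation}
Summing \eqref{eq:ell} and \eqref{eq:w} gives
\[
	\sum_{k=1}^K\alpha_k\ell_k^2\le\frac1{\nu^2}\sum_{k=1}^K\alpha_k\norm{z_k}^2,\qquad\sum_{k=1}^K\alpha_k\E\norm{w_k}^2\le\frac{L^2}\nu\Big(4+\sum_{k=1}^K\beta_k^2\Big).
\]
Together with the square of \eqref{eq:dist}, these bounds prove \eqref{eq:stationary}.

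Now assume the additional conditions of the lemma. Apply Lemma~\ref{lem:rs} to \eqref{eq:ell} and \eqref{eq:w}. Almost surely, $\ell_k$ and $\norm{w_k}$ converge, and $\sum_k\beta_k(\ell_k^2+\norm{w_k}^2)<\infty$. Since $\sum_k\beta_k=\infty$, both limits are zero.

Next, $y_k=z_k-w_k$ satisfies $\sum_k\beta_k\norm{y_k}^2<\infty$ almost surely, and $\norm{y_{k+1}-y_k}\le2L\beta_k$. Suppose that $\norm{y_k}\ge2\epsilon>0$ for some $k$. Then $\norm{y_i}\ge\epsilon$ for all $i\ge k$ with $\sum_{k\le j<i}\beta_j\le\epsilon/(2L)$, and so $\sum_{i\ge k}\beta_i\norm{y_i}^2\ge\epsilon^3/(2L)$. This can happen for only finitely many $k$. Thus $y_k\to0$, and hence $z_k\to0$. By \eqref{eq:dist}, $\dist(0,\partial_\delta f(x_k))\to0$ for every $\delta>0$. \qed

\section{Proof of Theorem~\ref{thm:counter}}\label{app:counter}

\noindent\textbf{The path}\hspace*{0.5em}
Let
\[
	\tau_k=\sum_{i<k}\alpha_i,\qquad\sigma_k=\sum_{i\ge k}\alpha_i^2,\qquad c_k=(1+\sigma_k)(\cos\tau_k,\sin\tau_k).
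\]
Since $\sigma_k\to0$, $\tau_k\to\infty$ and $\alpha_k\to0$, the accumulation points of $(c_k)$ form the unit circle. Put $\kappa=\min\{2/\pi,a/4\}$. We claim that
\begin{equation}\label{eq:separation}
	\norm{c_k-c_l}\ge\kappa\alpha_k\quad(k<l),\qquad\sigma_k\ge\kappa\alpha_k .
\end{equation}
For $k\le i\le2k$ we have $\alpha_i\ge\alpha_k/2$, and therefore $\sum_{i=k}^{2k}\alpha_i\ge a/2$. This gives the second bound. If $\tau_l-\tau_k\le\pi$, projecting onto the unit disc gives $\norm{c_k-c_l}\ge(2/\pi)(\tau_l-\tau_k)\ge2\alpha_k/\pi$. Otherwise, $\norm{c_k-c_l}\ge\sigma_k-\sigma_l\ge(\alpha_k/2)\min\{\pi,a/2\}$. This proves \eqref{eq:separation}.

The directions and gradients that produce this path are
\[
	\zeta_k=\frac{c_k-c_{k+1}}{\alpha_k},\qquad\eta_0=\zeta_0,\qquad\eta_{k+1}=\frac{\zeta_{k+1}-(1-\beta)\zeta_k}\beta .
\]
Both $\zeta_k$ and $\eta_k$ equal $(\sin\tau_k,-\cos\tau_k)+o(1)$ as $k\to\infty$. \medskip

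\noindent\textbf{The function}\hspace*{0.5em}
Let $\bar\eta=(0,-1)$. Fix a smooth function $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For $0<\varrho<\kappa/4$, define
\[
	\psi_k(x)=\chi\Big(\frac{\norm{x-c_k}}{\varrho\alpha_k}\Big)\Big(\InP{\eta_k-\bar\eta}{x-c_k}+\frac{\norm{x-c_k}^2}{2\alpha_k}\Big).
\]
By \eqref{eq:separation}, the closed discs of radius $2\varrho\alpha_k$ around the points $c_k$ are disjoint from each other and from the closed unit disc. Moreover, $\sup|\psi_k|=O(\alpha_k)$ and
\[
	\norm{\nabla\psi_k}\le C_0\big(\norm{\eta_k-\bar\eta}+\varrho\big),
\]
where $C_0$ depends only on $\chi$. We fix $\varrho$ so that also $C_0\varrho\le1/4$.

Let $f_0$ be smooth and compactly supported, with $f_0(x)=\InP{\bar\eta}x$ on a large disc containing all the discs above. Set $f=f_0+\sum_k\psi_k$. The supports of the $\psi_k$ are disjoint, so $f$ is bounded and Lipschitz. By construction,
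\begin{equation}\label{eq:local}
	\nabla f(x)=\eta_k+\frac{x-c_k}{\alpha_k}\qquad\text{if }\norm{x-c_k}\le\varrho\alpha_k .
\end{equation}

If the support of $\psi_k$ meets a sufficiently small disc around $(1,0)$, then $k$ is large and $\tau_k$ is close to a multiple of $2\pi$. Hence $C_0\norm{\eta_k-\bar\eta}\le1/4$ for all such $k$, and $f-f_0$ is $(1/2)$-Lipschitz on that disc. Every Clarke subgradient at $(1,0)$ is thus within distance $1/2$ of the unit vector $\bar\eta$. So $(1,0)$ is not stationary. \medskip

\noindent\textbf{The iterates}\hspace*{0.5em}
Let $g(x,S)=\nabla f(x)+S$, where $S$ is uniform on the disc of radius $\epsilon$, and $\nabla f$ is set to zero where it is undefined. This oracle satisfies (A1)--(A3) for suitable $L$ and $M$. Put $u_k=(x_k-c_k)/\alpha_k$ and $v_k=z_k-\zeta_k$. By \eqref{eq:local}, as long as the vectors $u_k$ have norm at most $\varrho$, we have $v_0=u_0+S_0$ and
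\begin{equation}\label{eq:linear}
	u_{k+1}=\frac{\alpha_k}{\alpha_{k+1}}(u_k-v_k),\qquad v_{k+1}=(1-\beta)v_k+\beta u_{k+1}+\beta S_{k+1}.
\end{equation}
In each coordinate, the transition matrix of this linear system converges to
\[
	\begin{pmatrix}1&-1\\ \beta&1-2\beta\end{pmatrix},
\]
whose spectral radius is $\sqrt{1-\beta}<1$. Hence there is a norm in which all but finitely many transition matrices contract by a common factor less than one. Every solution of \eqref{eq:linear} with $v_0=u_0+S_0$ therefore satisfies
\[
	\sup_k\norm{u_k}\le C_1\Big(\norm{u_0}+\sup_k\norm{S_k}\Big),
\]
where $C_1\ge1$ depends only on $\beta$ and $\gamma$.

Take $\epsilon=\varrho/(2C_1)$, and let $\norm{x_0-c_0}<\epsilon\alpha_0$. By induction, the iterates follow \eqref{eq:linear} and satisfy $\norm{x_k-c_k}\le\varrho\alpha_k$ for all $k$. Their accumulation points thus form the unit circle. Finally, $f(x_k)=-\sin\tau_k+o(1)$, which does not converge. \qed

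\end{document}
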